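\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\allowdisplaybreaks \numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\pa}{\partial}
\newcommand{\LA}{L^{\infty}_{x_2}L^{2}_{x_1}}
\newcommand{\LB}{L^{2}_{x_2}L^{\infty}_{x_1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\centerline{\Large\bf Global regularity of the 2D Oldroyd-B equations}
\smallskip
\centerline{\Large\bf with stress diffusion in only one direction}

\bigskip
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract:}~~We study the two-dimensional (2D) incompressible Oldroyd-B equations, with the full bilinear term and any slip parameter, when the stress diffuses in a single direction. For Laplacian viscosity, we prove that large smooth data with positive definite conformation tensor generate global smooth solutions. The diffusion may even be weaker than $\pa_1^2$ by a logarithm, or by a more general factor of Osgood type. When the diffusion is $\pa_1^2$ itself, the vertical part of the viscosity is enough. This settles the large-data regularity problem for the Oldroyd-B equations with mixed partial dissipation.

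\vskip 1mm
{\bf AMS Subject Classification 2020:}\quad 35Q35; 35B65; 76A10; 76D03.

\vskip .3in
\section{Introduction and main results}

The 2D incompressible Oldroyd-B equations with general dissipation read
\begin{equation}\label{OB}
\left\{\aligned
&\pa_t u+u\cdot\nabla u+\cL_1u+\nabla p=\nabla\cdot\tau,\qquad x\in\R^2,\ t>0,\\
&\pa_t\tau+u\cdot\nabla\tau+\gamma\tau+\cL_2\tau=Q(\nabla u,\tau)+2Du,\\
&\nabla\cdot u=0,\qquad u(x,0)=u_0(x),\quad \tau(x,0)=\tau_0(x).
\endaligned\right.
\end{equation}
Here $u$ is the velocity, $p$ the pressure, the symmetric matrix $\tau$ the elastic stress, and $\gamma\ge0$ the relaxation rate. The operators $\cL_1,\cL_2$ are nonnegative Fourier multipliers. We write $(\nabla u)_{ij}=\pa_ju_i$, denote its symmetric and skew parts by $Du$ and $\Omega$, and set
$$Q(\nabla u,\tau)=M\tau+\tau M^{\top},\qquad M=\Omega+b\,Du,\qquad b\in[-1,1].$$
The value $b=1$ of the slip parameter gives the upper-convected model of dilute polymer solutions, $b=0$ the corotational model, and $0<|b|<1$ the Johnson--Segalman models. The matrix $\sigma=I+b\tau$ is the conformation tensor. We make the usual physical assumption
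\begin{equation}\label{pos}
I+b\tau_0(x)\ \text{ is positive definite for every }x\in\R^2,
\end{equation}
which is no restriction when $b=0$.

\vskip .1in
For $\cL_1=-\Delta$ and $\cL_2=0$, Lions and Masmoudi \cite{LM} constructed global weak solutions when $b=0$, and Chemin and Masmoudi \cite{CM} obtained local solutions and continuation criteria. No regularity theorem for general large data is known in that case, so one asks how much stress diffusion is needed. The basic result is due to Constantin and Kliegl \cite{CK}, who proved global regularity for $b=1$ when both operators are full Laplacians. A partially dissipative version with horizontal viscosity is studied in \cite{NWYZ}, and creeping flow in bounded domains in \cite{WZZ}. Other forms of weak dissipation have been treated after dropping $Q$ (Elgindi and Rousset \cite{ER}), in the corotational case (Ye and Xu \cite{YX}), or for small data (see \cite{CWZZ,ER,LL}). As far as we know, for $b\ne0$ and Laplacian viscosity, no theorem for general large data allows the stress diffusion to vanish in a direction or to have order less than two.

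\vskip .1in
Much more is known for the 2D magnetohydrodynamic (MHD) equations. Cao and Wu \cite{CW11} proved global regularity with mixed partial dissipation, that is, viscosity in one direction and magnetic diffusion in the other. See Li and Ye \cite{LY} for the case in which the directions coincide. Deng, Ye, Yuan and Zhao \cite{DYYZ} showed that the magnetic diffusion may be logarithmically weaker than the Laplacian. They split frequencies at a level determined by the solution, which puts the dissipation inside a logarithm, and they pay for this logarithm with the dissipation of the basic energy. They then gain regularity from kernel estimates, and they use a combination of the unknowns which is smoother than its separate terms.

\vskip .1in
We adapt this scheme to \eqref{OB}. Two features of the MHD equations are missing: when $b\neq0$ the energy does not bound $\tau$ in $L^2$, and $\tau$ obeys no divergence constraint. In particular, the stretching of $\tau$ by the shear $\pa_2u_1$ contains no horizontal derivative on which a horizontal diffusion could act. We first consider
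\begin{equation}\label{I}
\left\{\aligned
&\pa_t u+u\cdot\nabla u-\nu\Delta u+\nabla p=\nabla\cdot\tau,\\
&\pa_t\tau+u\cdot\nabla\tau+\gamma\tau+\cL\tau=Q(\nabla u,\tau)+2Du,\\
&\nabla\cdot u=0,\qquad (u,\tau)|_{t=0}=(u_0,\tau_0),
\endaligned\right.
\end{equation}
where $\nu>0$ and
$$\widehat{\cL f}(\xi)=\frac{\xi_1^2}{g(\xi_1)}\widehat f(\xi).$$
The function $g\in C^1(\R)$ is even and positive, and satisfies:

(a)\,\, $rg'(r)\ge0$ for all $r$, and $rg'(r)\le\frac12g(r)$ for all large $r$;

(b)\,\, for each $t>0$, the kernel $K(t)$ on $\R$ with Fourier transform $e^{-tr^2/g(r)}$ is nonnegative.

\noindent Condition (b) ensures that the diffusion preserves \eqref{pos}. Our first theorem is the following.

\begin{thm}\label{Th1}
Let $b\in[-1,1]$, $\gamma\ge0$, $\nu>0$, and let $s\ge3$ be an integer. Let $u_0,\tau_0\in H^s(\R^2)$, with $\nabla\cdot u_0=0$ and with $\tau_0$ symmetric and satisfying \eqref{pos}. Suppose that $g$ obeys (a), (b) and
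\begin{equation}\label{osg}
\int_1^\infty\frac{dr}{r\,g(r)}=\infty.
\end{equation}
Then \eqref{I} has a unique global solution such that, for every $T>0$,
$$u,\ \tau\in L^\infty(0,T;H^s),\qquad \nabla u,\ \cL^{\frac12}\tau\in L^2(0,T;H^s).$$
\end{thm}

\begin{rem}
A constant $g$ gives $\cL=-\kappa\pa_1^2$. The choice $g(r)=\ln(e+r^2)$ is also allowed. Indeed, $z/\ln(e+z)$ is a complete Bernstein function \cite[Chapter 7]{SSV}, so $K(t)$ is a mixture of Gaussians. Thus the Laplacian stress diffusion of \cite{CK} can be reduced to
$$\cL=\frac{-\pa_1^2}{\ln(e-\pa_1^2)}.$$
\end{rem}

\vskip .1in
For second-order diffusion we can also remove the horizontal viscosity. This gives the counterpart of the Cao--Wu theorem for the whole family \eqref{OB}.

\begin{thm}\label{Th2}
Let $\nu,\kappa>0$, and let $b,\gamma,s,u_0,\tau_0$ be as in Theorem \ref{Th1}. Then the system
\begin{equation}\label{II}
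\left\{\aligned
&\pa_t u+u\cdot\nabla u-\nu\pa_2^2u+\nabla p=\nabla\cdot\tau,\\
&\pa_t\tau+u\cdot\nabla\tau+\gamma\tau-\kappa\pa_1^2\tau=Q(\nabla u,\tau)+2Du,\\
&\nabla\cdot u=0,\qquad (u,\tau)|_{t=0}=(u_0,\tau_0)
\endaligned\right.
\end{equation}
has a unique global solution such that, for every $T>0$,
$$u,\ \tau\in L^\infty(0,T;H^s),\qquad \pa_2u,\ \pa_1\tau\in L^2(0,T;H^s).$$
By symmetry, the same holds with $\pa_1$ and $\pa_2$ exchanged.
\end{thm}

\begin{rem}
Our combined quantity is
$$V=\pa_2u_1+\nu^{-1}\tau_{12}.$$
For parallel flows $\nu V$ is the total shear stress, familiar from the one-dimensional theory \cite{GS,MNP}. Here $V$ gains a vertical derivative although the stress does not diffuse vertically. Once $\pa_2u_1$ is expressed through $V$, the remaining part of the stretching has a good sign, by \eqref{pos}. The effective velocity in Lemma \ref{Lcrit} is a version of the vorticity--stress transformation of \cite{ER}. Tracking the growth in $q$ of $L^q$ norms, as we do in Section \ref{S4}, follows \cite{CW13}.
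\end{rem}

\begin{rem}
We do not treat $\cL_2=0$, nor the case in which viscosity and stress diffusion both act in the same single direction.
\end{rem}

\vskip .1in
Section \ref{S2} contains estimates for $\cL$ and some elementary inequalities. Theorem \ref{Th1} is proved in Section \ref{S3}, and Theorem \ref{Th2} in Section \ref{S4}.

\vskip .1in
\textbf{Notation}: We write $\|\cdot\|_q$ for the $L^q(\R^2)$ norm, $\|\cdot\|=\|\cdot\|_2$, and $\int$ for the integral over $\R^2$. Matrices carry the Frobenius norm. We set $D_t=\pa_t+u\cdot\nabla$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The multipliers with symbols $|\xi_1|$ and $\langle\xi_1\rangle$ are $\Lambda_1$ and $\langle\Lambda_1\rangle$, and $\mathbb P$ is the Leray projection. The expression $f\star h$ denotes a bilinear form with constant coefficients. Constants $C,c>0$ may depend on the parameters, the data and a fixed time $T$, but not on the distance to a possible blow-up time. Dependence on a variable exponent $q$ is shown by a subscript.

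\vskip .3in
\section{Preliminaries}\label{S2}

\subsection{Some properties of the operator $\cL$}
By (a), $g$ is nondecreasing on $[0,\infty)$, $|rg'(r)|\le Cg(r)$, and
\begin{equation}\label{gr}
g(R)\le C(R/r)^{\frac12}g(r),\qquad R\ge r\ge1.
\end{equation}
The one-dimensional Mikhlin theorem shows that the multiplier $1/g(\xi_1)$ is bounded on $L^q$ for $1<q<\infty$. By (b), $K(t)$ is an even probability density. We begin with a kernel estimate of the type used in \cite{DYYZ}.

\begin{lemma}\label{Lker}
For $0<t\le1$, we have $\|\pa_1K(t)\|_{L^1(\R)}\le Ct^{-2/3}$.
\end{lemma}
\begin{proof}
Put $m(r)=r^2/g(r)$ and $h(r)=re^{-tm(r)}$. We have $m(r)\ge c|r|^{3/2}-C$ and $|rm'|\le Cm$, so $|h'|\le Ce^{-tm/2}$. Hence $\|h\|_{L^2}\le Ct^{-1}$ and $\|h'\|_{L^2}\le Ct^{-1/3}$. Now apply $\|\mathcal F^{-1}h\|_{L^1}\le C\|h\|_{L^2}^{1/2}\|h'\|_{L^2}^{1/2}$.
\end{proof}

\begin{lemma}\label{Lmon}
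Let $f\in H^2$ be matrix valued. If $\Phi$ is a monotone map and $\Phi(f)\in H^1$, then $\int\Phi(f):\cL f\ge0$. Moreover, for $2\le q<\infty$,
$$\int|f|^{q-2}f:\cL f\ge c_q\big\|\cL^{\frac12}|f|^{\frac q2}\big\|^2.$$
\end{lemma}
\begin{proof}
Let $\delta_yf=f(x_1+y,x_2)-f(x)$. For $f,h\in H^1$, Plancherel's theorem gives
$$\int\cL^{\frac12}h:\cL^{\frac12}f=\lim_{t\to0}\frac1{2t}\int_{\R}K(t,y)\int\delta_yh:\delta_yf\,dx\,dy.$$
The first claim follows. For the second, use also
$$(|A|^{q-2}A-|B|^{q-2}B):(A-B)\ge c_q\big(|A|^{\frac q2}-|B|^{\frac q2}\big)^2.\qedhere$$
\end{proof}

The next lemma is the frequency splitting of \cite{DYYZ}, carried out in one variable.

\begin{lemma}\label{Lsplit}
For every $N\ge1$,
\begin{equation}\label{split}
\|f\|_{\LB}^2+\|\langle\Lambda_1\rangle^{\frac12}f\|^2\le CN\|f\|^2+C\frac{g(N)}N\|\cL^{\frac12}f\|^2.
\end{equation}
If $\|f\|^2\le CX$ and $\|\cL^{1/2}f\|^2\le CY$, with $X\ge1$ and $Y\ge0$, then the left side is at most $C\Theta$, where
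\begin{equation}\label{Theta}
\Theta=\big(X(X+Y)\,g(X+Y)\big)^{\frac12}.
\end{equation}
\end{lemma}
\begin{proof}
Let $w(r)=N+N^{-1}g(N)r^2/g(r)$. By \eqref{gr}, $w(r)\ge cN^{-1/2}|r|^{3/2}$ for $|r|\ge N$. Thus $w\ge c\langle r\rangle$ and $\int_\R w^{-1}dr\le C$, uniformly in $N$. The Fourier transform in $x_1$ and the Cauchy--Schwarz inequality yield \eqref{split}. For the last claim, choose $N\geq1$ comparable to $\Theta/X$. Then $N\le C(X+Y)$, so that $g(N)\le Cg(X+Y)$.
\end{proof}

\subsection{Anisotropic inequalities and some useful facts}
Let $\Delta_j$, $j\ge-1$, be the inhomogeneous Littlewood--Paley blocks on $\R^2$, and let $S_J=\sum_{j<J}\Delta_j$. We use the following standard facts (see \cite{BCD}): Bernstein's inequalities, the algebra property of $B^1_{q,\infty}$ for $q>2$ and of $B^{1/2}_{\infty,\infty}$, and
\begin{align}
\|e^{\nu t\Delta}\Delta_jf\|_q&\le Ce^{-c4^jt}\|\Delta_jf\|_q,\qquad j\ge0,\label{heat}\\
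\|f\|_q^2&\le Cq\|f\|_{H^1}^2,\qquad 2\le q<\infty.\label{sob}
\end{align}
Inequality \eqref{an1} below is the one used by Cao and Wu \cite{CW11}.

\begin{lemma}
We have
\begin{align}
\|fh\|&\le\|f\|_{\LA}\|h\|_{\LB}\le C\big(\|f\|\|\pa_2f\|\big)^{\frac12}\big(\|h\|\|\pa_1h\|\big)^{\frac12},\label{an1}\\
\|\Lambda_1^{\frac12}f\|_{\LA}&\le C\|\nabla f\|,\label{an2}\\
\|\Delta_jf\|_\infty&\le C2^{-\frac j2}\|f\|_{H^1}^{\frac12}\|\pa_if\|_{H^1}^{\frac12},\qquad i=1,2.\label{an3}
\end{align}
If $|\widehat f\,|\le\langle\xi_1\rangle\langle\xi\rangle^{-1}|\widehat h|$, then
\begin{equation}\label{an4}
\|f\|_{\LA}\le C\|\langle\Lambda_1\rangle^{\frac12}h\|.
\end{equation}
\end{lemma}
\begin{proof}
H\"older's inequality and the one-dimensional bound $\|f\|_{L^\infty}^2\le2\|f\|_{L^2}\|f'\|_{L^2}$ give \eqref{an1}, each factor being estimated separately. The same bound in $x_i$ and Bernstein's inequality in the other variable give \eqref{an3}. Finally,
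$$\|f\|_{\LA}^2\le C\int_\R\Big(\int_\R|\widehat f\,|\,d\xi_2\Big)^2d\xi_1.$$
Hence \eqref{an2} and \eqref{an4} follow from the Cauchy--Schwarz inequality and $\int_\R(a^2+\xi_2^2)^{-1}d\xi_2=\pi/a$.
\end{proof}

We close this section with an Osgood form of the logarithmic Gronwall inequalities of Li and Titi \cite{LT} and Ye \cite{Ye}.

\begin{lemma}\label{Lgron}
Let $g$ be positive and nondecreasing on $[1,\infty)$, satisfy \eqref{osg}, and obey $g(r)\le Cr^{1/2}$. Let $X\ge1$ be locally absolutely continuous on $[0,T)$, let $Y\ge0$, and let $l,k\in L^1(0,T)$ be nonnegative. If
$$X'+cY\le\big(l+k\,g(X+Y)\big)X\qquad\text{and}\qquad k\le CX,$$
then $X\in L^\infty(0,T)$ and $Y\in L^1(0,T)$.
\end{lemma}
\begin{proof}
Fix a large constant $R$. When $X+Y\ge RX^4$, we have
$$kXg(X+Y)\le CX^2(X+Y)^{\frac12}\le\tfrac c2(X+Y).$$
At all other times $g(X+Y)\le g(RX^4)$. Thus
$$X'+\tfrac c2Y\le C(1+l+k)Xg(RX^4).$$
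Since $\int_1^\infty dr/(rg(Rr^4))=\infty$, $X$ is bounded. Integrating in time then bounds $\int_0^TY$.
\end{proof}

\vskip .3in
\section{The proof of Theorem \ref{Th1}}\label{S3}

Lemmas \ref{Lloc}, \ref{Len} and \ref{Lhor} cover both \eqref{I} and \eqref{II}, the latter with $\cL=-\kappa\pa_1^2$. We start with the local theory.

\begin{lemma}\label{Lloc}
Each of \eqref{I} and \eqref{II} has a unique solution in the stated class on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\int_0^{T^*}\mathcal N\,dt=\infty$, where
$$\mathcal N=\begin{cases}\|\nabla u\|_\infty+\|\tau\|_\infty^2&\text{for \eqref{I}},\\ \|\nabla u\|_\infty+\|\tau\|_\infty^2+\|\nabla\tau\|_\infty&\text{for \eqref{II}}.\end{cases}$$
\end{lemma}
\begin{proof}
Let $E=2\|u\|_{H^s}^2+\|\tau\|_{H^s}^2$ and $F=\|\cL_1^{1/2}u\|_{H^s}^2+\|\cL^{1/2}\tau\|_{H^s}^2$. Apply $\nabla^k$, $k\le s$, to the equations and take inner products. The linear coupling terms cancel, and $u\cdot\nabla u$ contributes at most $C\|\nabla u\|_\infty E$. The other terms have the form
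$$\int\nabla^iu\star\nabla^j\tau\star\nabla^k\tau,\qquad i+j=k+1,\quad i\ge1.$$
For \eqref{I}, the Gagliardo--Nirenberg inequalities bound them by $C\|\nabla u\|_\infty E+C\|\tau\|_\infty(EF)^{1/2}$.

For \eqref{II}, the terms with $j\ge1$ are at most $C(\|\nabla u\|_\infty+\|\nabla\tau\|_\infty)E$. If $j=0$, either the derivative of $u$ contains $\pa_2$, or we integrate by parts once in $x_1$. Both cases give at most $C\|\tau\|_\infty(EF)^{1/2}+C\|\nabla\tau\|_\infty E$.

Thus $E'+cF\le C\mathcal NE$. Since $\mathcal N\le C(1+E)$, Friedrichs' method gives local existence and the continuation criterion. The same argument with $k=0$, applied to the difference of two solutions, gives uniqueness.
\end{proof}

From now on we suppose that $T=T^*<\infty$ and derive bounds on $[0,T)$. The first one is the free energy estimate; compare \cite{HL}.

\begin{lemma}\label{Len}
The matrix $\sigma=I+b\tau$ remains positive definite, and
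\begin{equation}\label{energy}
\sup_{t<T}\|u(t)\|^2+\int_0^T\|\cL_1^{\frac12}u\|^2dt\le C.
\end{equation}
\end{lemma}
\begin{proof}
If $b=0$, then $Q:\tau=0$, and the identity for $2\|u\|^2+\|\tau\|^2$ gives \eqref{energy}. Let $b\ne0$. Then
$$D_t\sigma+\gamma(\sigma-I)+\cL\sigma=M\sigma+\sigma M^\top.$$
Since $\tau_0$ is continuous and tends to zero at infinity, $\sigma(0)\ge m_0I$ for some $m_0\in(0,1)$. Put $m(t)=m_0\exp(-2\int_0^t\|M\|_\infty)$ and $Z=\sigma-mI$. In the sense of symmetric matrices,
$$D_tZ+\gamma Z+\cL Z\ge MZ+ZM^\top.$$
Let $Z_-\ge0$ be the negative part of $Z$. The map $Z\mapsto-Z_-$ is monotone and $1$-Lipschitz, and $|Z_-|\le|\tau|$. Testing with $-Z_-$ and using Lemma \ref{Lmon}, we get $\frac d{dt}\|Z_-\|^2\le C\|M\|_\infty\|Z_-\|^2$. Hence $\sigma\ge m(t)I$.

The function $\Psi(\sigma)=\tr\sigma-2-\ln\det\sigma$ is nonnegative and convex, with $\Psi'=I-\sigma^{-1}$. Moreover,
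$$\Psi':(M\sigma+\sigma M^\top)=2b^2Du:\tau,\qquad \Psi':(\sigma-I)\ge0.$$
By Lemma \ref{Lmon} again,
$$\frac d{dt}\Big(\|u\|^2+b^{-2}\int\Psi(\sigma)\Big)+2\|\cL_1^{\frac12}u\|^2\le0.\qedhere$$
\end{proof}

We next record the algebra on which both theorems rest. Write
$$\alpha=\pa_1u_1=-\pa_2u_2,\qquad\beta=\pa_2u_1,\qquad\zeta=\pa_1u_2,$$
$$V=\beta+\nu^{-1}\tau_{12},\qquad W=(\alpha,\zeta,V).$$
In particular $|\nabla u|\le C(|W|+|\tau|)$. The Cayley--Hamilton theorem and $\tr Du=0$ give $Q:\tau=2b\,Du:\tau^2=2b\tr\tau\,(Du:\tau)$. Therefore
\begin{equation}\label{alg}
\aligned
(Q+2Du):\tau&=2(\tr\sigma-1)\,Du:\tau,\\
Du:\tau&=\alpha(\tau_{11}-\tau_{22})+\zeta\tau_{12}+\beta\tau_{12}.
\endaligned
\end{equation}
The last product can be written in two ways:
$$\beta\tau_{12}=\nu\beta V-\nu\beta^2=\tau_{12}V-\nu^{-1}\tau_{12}^2.$$
Because $\tr\sigma\ge0$, the squares can be discarded after multiplication by $\tr\sigma$. We obtain
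\begin{align}
(\tr\sigma-1)\beta\tau_{12}&\le C|\beta|\big(|\tau||V|+|V|+|\tau|\big),\label{sign1}\\
(Q+2Du):\tau&\le C\big(|W|(1+|\tau|)+|\tau|\big)|\tau|.\label{sign2}
\end{align}

For \eqref{I}, the regularity of $W$ is read from the effective velocity
$$v=u-\cB\tau,\qquad \cB\tau=\nu^{-1}(1-\Delta)^{-1}\mathbb P\nabla\cdot\tau.$$
This field is divergence free and solves
\begin{equation}\label{veq}
\pa_tv-\nu\Delta v=\nu\cB\tau-\mathbb P(u\cdot\nabla u)-\cB\pa_t\tau.
\end{equation}
We have $\pa_1u=\pa_1v+\cB\pa_1\tau$, and a direct computation gives
$$\nu(V-\pa_2v_1)=(1-\Delta)^{-1}\Big[(1-\pa_1^2)\tau_{12}+\pa_1\pa_2\big(\tau_{11}-\Delta^{-1}\pa_i\pa_j\tau_{ij}\big)\Big].$$
Consequently,
\begin{equation}\label{Wrep}
W=(\pa_1v_1,\pa_1v_2,\pa_2v_1)+(1-\Delta)^{-\frac12}\big(\mathcal R_1\pa_1\tau+\mathcal R_2\tau\big),
\end{equation}
where $\mathcal R_1,\mathcal R_2$ are Mikhlin multipliers. The following estimate is the main step.

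\begin{lemma}\label{Lcrit}
For the solution of \eqref{I},
$$\sup_{t<T}\big(\|u\|_{H^1}+\|\tau\|\big)+\int_0^T\|W\|_{\LA}^2dt\le C.$$
\end{lemma}
\begin{proof}
Let $n=\|\nabla u\|$, which is in $L^2(0,T)$ by \eqref{energy}. Set
$$X=1+\|v\|_{H^1}^2+\lambda\|\tau\|^2,\qquad Y=\|\nabla v\|_{H^1}^2+\|\cL^{\frac12}\tau\|^2,$$
with $\lambda\ge1$ to be chosen. Define $\Theta$ by \eqref{Theta}, and note that $X\le C\Theta$. Since $\nabla u=\nabla v+\nabla\cB\tau$, we have $n^2\le CX$ and $\|\cL^{1/2}\nabla u\|^2\le CY$. Lemma \ref{Lsplit} gives
\begin{equation}\label{c1}
\|\tau\|_{\LB}^2+\|\nabla u\|_{\LB}^2+\|\langle\Lambda_1\rangle^{\frac12}\tau\|^2\le C\Theta.
\end{equation}
The one-dimensional inequality behind \eqref{an1}, together with \eqref{an4} and \eqref{Wrep}, then gives
\begin{equation}\label{c2}
\|\nabla v\|_{\LA}^2+\|W\|_{\LA}^2\le C\Theta,\qquad\|u\|_{\LA}^2\le Cn.
\end{equation}

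We test the stress equation with $\tau$ and use \eqref{alg}. The quadratic terms are at most $CnX^{1/2}$. The cubic terms containing $\alpha$ or $\zeta$ have the form $\int\pa_1u\star\tau\star\tau$. On each horizontal line, $\|\tau\star\tau\|_{\dot H^{1/2}}\le C\|\tau\|_{L^\infty}\|\tau\|_{\dot H^{1/2}}$. Hence, by \eqref{an2} and \eqref{c1},
$$\Big|\int\pa_1u\star\tau\star\tau\Big|\le C\|\Lambda_1^{\frac12}u\|_{\LA}\|\tau\|_{\LB}\|\Lambda_1^{\frac12}\tau\|\le Cn\Theta.$$
By \eqref{sign1}, \eqref{c1} and \eqref{c2}, the term containing $\beta$ is bounded above by $Cn(\|V\tau\|+X^{1/2})\le Cn\Theta$. Thus
\begin{equation}\label{c3}
\frac d{dt}\|\tau\|^2+2\|\cL^{\frac12}\tau\|^2\le Cn\Theta.
\end{equation}

The right side of \eqref{veq} equals $H-\cB Q$, where
$$H=\cB\big[(\nu+\gamma)\tau+\cL\tau+\pa_i(u_i\tau)-2Du\big]-\mathbb P(u\cdot\nabla u).$$
The operator $\cB\cL^{1/2}$ is bounded on $L^2$, and $\|u\tau\|^2+\|u\cdot\nabla u\|^2\le Cn\Theta$ by \eqref{c1}--\eqref{c2}. It follows that
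$$\|H\|^2\le C\|\cL^{\frac12}\tau\|^2+C(1+n)\Theta.$$
In addition,
$$\Big|\int\cB Q\cdot(1-\Delta)v\Big|=\nu^{-1}\Big|\int Q:\nabla v\Big|\le Cn\||\tau||\nabla v|\|\le Cn\Theta.$$
Testing \eqref{veq} with $(1-\Delta)v$ therefore yields
\begin{equation}\label{c4}
\frac d{dt}\|v\|_{H^1}^2+\nu\|\nabla v\|_{H^1}^2\le C_1\|\cL^{\frac12}\tau\|^2+C(1+n)\Theta,
\end{equation}
with $C_1$ independent of $\lambda$. Take $\lambda=C_1+1$. From \eqref{c3}, \eqref{c4} and Young's inequality,
$$X'+cY\le C(1+n^2)\,X\,g(X+Y).$$
Since $1+n^2\le CX$, Lemma \ref{Lgron} shows that $X\in L^\infty(0,T)$ and $Y\in L^1(0,T)$. Then $\Theta\le C(1+Y)$ is integrable, and \eqref{c2} finishes the proof.
\end{proof}

With this bound in hand, the $L^q$ estimates are linear.

\begin{lemma}\label{LLq}
For the solution of \eqref{I}, $\sup_{t<T}\|\tau\|_q\le C_q$ for $2\le q<\infty$.
\end{lemma}
\begin{proof}
Let $h=|\tau|^{q/2}$. Test the stress equation with $|\tau|^{q-2}\tau$. By Lemma \ref{Lmon}, \eqref{sign2} and $|\tau|^{q-1}\le|\tau|+h^2$,
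$$\frac d{dt}\|h\|^2+c_q\|\cL^{\frac12}h\|^2\le C_q\Big(\int|W|h^2+\|W\|\|\tau\|+\|h\|^2\Big).$$
By \eqref{split} with $N=1$,
$$\int|W|h^2\le C\|W\|_{\LA}\big(\|h\|+\|\cL^{\frac12}h\|\big)\|h\|.$$
The claim follows from Young's inequality, Lemma \ref{Lcrit} and Gronwall's inequality.
\end{proof}

We now regard the transport term as a source and use the kernel of $\cL$.

\begin{lemma}\label{Lhor}
Suppose that a solution of \eqref{I} or \eqref{II} satisfies $u\in L^\infty(0,T;H^1)$ and $\tau\in L^\infty(0,T;L^q)$ for all $2\le q<\infty$. Then, for $2<q<\infty$, $j\ge0$ and $t<T$,
$$\|\Delta_j(\pa_t+\cL)\tau\|_q\le C_q2^j,\qquad\|\Delta_j\pa_1\tau\|_q\le C_q2^{\frac{2j}3}.$$
\end{lemma}
\begin{proof}
We have $(\pa_t+\cL)\tau=-\pa_i(u_i\tau)-\gamma\tau+2Du+Q$. The functions $u\tau$, $\tau$ and $u$ are bounded in $L^q$, and $Q$ is bounded in $L^{2q/(q+2)}$. Bernstein's inequality gives the first bound.

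For the second, apply Duhamel's formula from the time $\max\{0,t-\delta\}$, where $\delta=2^{-j}$. Lemma \ref{Lker} gives
$$\|\Delta_j\pa_1\tau(t)\|_q\le C\|\pa_1\tau_0\|_q+C_q\delta^{-\frac23}+C_q\delta^{\frac13}2^j\le C_q2^{\frac{2j}3}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
In this paragraph $j\ge0$, and all bounds are uniform on $[0,T)$. The equation
$$(\pa_t-\nu\Delta)u=\mathbb P\nabla\cdot(\tau-u\otimes u),$$
Lemmas \ref{Lcrit} and \ref{LLq}, and \eqref{heat} give $\|\Delta_ju\|_{12}\le C2^{-j}$. So $u$ and $u\otimes u$ are bounded in $B^1_{12,\infty}$, whence $\|\Delta_j(u\cdot\nabla u)\|_{12}\le C$. In \eqref{veq} we write
$$\cB\pa_t\tau=\cB(\pa_t+\cL)\tau-\cB\cL\tau,$$
and note that $\|\cB\cL f\|_{12}\le C\|\pa_1f\|_{12}$. By Lemma \ref{Lhor}, the $j$th block of the right side of \eqref{veq} has $L^{12}$ norm at most $C2^{2j/3}$. Using \eqref{heat} again, we find $\|\Delta_j\nabla v\|_{12}\le C2^{-j/3}$. Then \eqref{Wrep} and Lemma \ref{Lhor} imply
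$$\|\Delta_jW\|_\infty\le C2^{\frac j6}\|\Delta_jW\|_{12}\le C2^{-\frac j6}.$$
Hence $W$ is bounded in $L^2\cap L^\infty$.

Returning to \eqref{sign2} and dropping the dissipation, we get $\frac d{dt}\|\tau\|_q\le C(1+\|\tau\|_q)$, with $C$ independent of $q$. Letting $q\to\infty$ shows that $\tau$ is bounded. So is $\nabla u$, because $|\nabla u|\le C(|W|+|\tau|)$. This contradicts Lemma \ref{Lloc}, and therefore $T^*=\infty$.
\end{proof}

\vskip .3in
\section{The proof of Theorem \ref{Th2}}\label{S4}

Let $(u,\tau)$ solve \eqref{II}, and suppose again that $T=T^*<\infty$. The energy now controls only
$$n=\|\pa_2u\|=\|\nabla u_1\|\in L^2(0,T).$$
The missing derivative $\zeta=\pa_1u_2$ will produce a cubic term with a good sign when $|b|=1$. For the other values of $b$ we use a preliminary estimate, based on a quadratic form that is conserved by shear; compare \cite{GS,MNP}.

\begin{lemma}\label{LJS}
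If $|b|<1$, then $\tau\in L^\infty(0,T;L^2)$ and $\pa_1\tau\in L^2(0,T;L^2)$.
\end{lemma}
\begin{proof}
The entries of $M$ are
\begin{equation}\label{Mform}
\aligned
M_{11}&=-M_{22}=b\alpha,\\
M_{12}&=\tfrac{1+b}2\beta-\tfrac{1-b}2\zeta,\qquad M_{21}=\tfrac{1+b}2\zeta-\tfrac{1-b}2\beta.
\endaligned
\end{equation}
Let $P=\operatorname{diag}(\sqrt{1-b},\sqrt{1+b})$. The part of $PMP^{-1}$ containing $\beta$ is skew. Hence every cubic term in the $L^2$ identity for $P\tau P$ has the form $\int\pa_1u\star\tau\star\tau$. Integrating by parts in $x_1$, we obtain
$$\frac d{dt}\|P\tau P\|^2+c\|\pa_1\tau\|^2\le C\big(\|u\tau\|+\|u\|\big)\|\pa_1\tau\|+Cn\|\tau\|.$$
By \eqref{an1} and \eqref{energy}, $\|u\tau\|^2\le Cn\|\tau\|\|\pa_1\tau\|$. Young's and Gronwall's inequalities conclude the proof.
\end{proof}

The next lemma replaces Lemma \ref{Lcrit}.

\begin{lemma}\label{Lcrit2}
For every $b\in[-1,1]$,
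$$\sup_{t<T}\big(\|u\|_{H^1}+\|\tau\|\big)+\int_0^T\big(\|\nabla\alpha\|^2+\|\nabla V\|^2+\|\pa_1\tau\|^2\big)dt\le C.$$
\end{lemma}
\begin{proof}
Set
$$X=1+\|\nabla u\|^2+\|\tau\|^2,\qquad Y=\|\pa_2V\|^2+\|\nabla\alpha\|^2+\|\pa_1\tau\|^2.$$
The identities
\begin{equation}\label{ids}
\pa_2\zeta=-\pa_1\alpha,\qquad\pa_1\beta=\pa_2\alpha,\qquad\pa_1V=\pa_2\alpha+\nu^{-1}\pa_1\tau_{12}
\end{equation}
show that their left sides have $L^2$ norm at most $CY^{1/2}$. Also,
$$u\cdot\nabla u=(u_1\alpha+u_2\beta,\ u_1\zeta-u_2\alpha).$$
We apply \eqref{an1}. In the product $u_1\zeta$ we place $\pa_1$ on $u_1$; in the other products containing $u$ we place $\pa_2$ on $u$; and $\tau$ always receives $\pa_1$. This gives
\begin{equation}\label{prod}
\aligned
\|u\cdot\nabla u\|+\|u\tau\|+\|uV\|&\le Cn^{\frac12}(XY)^{\frac14},\\
\|\tau V\|+\|\tau\zeta\|&\le C(XY)^{\frac12}.
\endaligned
\end{equation}
Let $\mathcal E=n^{1/2}X^{1/4}Y^{3/4}+n(XY)^{1/2}+X$. We use \eqref{alg}, integrate the cubic terms containing $\alpha$ or $\zeta$ by parts in $x_1$, and apply \eqref{sign1} to the term containing $\beta$. By \eqref{prod},
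\begin{equation}\label{d1}
\frac d{dt}\|\tau\|^2+2\kappa\|\pa_1\tau\|^2\le C\mathcal E.
\end{equation}

With $\pi=p-\tau_{22}$, the momentum equation becomes $D_tu+\nabla\pi=F$, where
$$F_1=\nu\pa_2V+\pa_1(\tau_{11}-\tau_{22}),\qquad F_2=-\nu\pa_2\alpha+\pa_1\tau_{12}.$$
In particular $\|F\|\le CY^{1/2}$ and $\|\nabla\pi\|\le CY^{1/2}+\|u\cdot\nabla u\|$. In two dimensions $(\nabla u)^2$ is a multiple of $I$, so
$$\frac12\frac d{dt}\|\nabla u\|^2=-\int F_1(\pa_1\alpha+\pa_2\beta)-\int F_2(\pa_1\zeta-\pa_2\alpha),$$
$$D_t\beta=\pa_2(F_1-\pa_1\pi),\qquad D_t\zeta=\pa_1(F_2-\pa_2\pi).$$
By \eqref{Mform}, the shear stress satisfies
$$D_t\tau_{12}=\kappa\pa_1^2\tau_{12}+R,\qquad R=\mu_1\beta+\mu_2\zeta-\gamma\tau_{12},$$
with
$$\mu_1=1+\tfrac{1+b}2\tau_{22}-\tfrac{1-b}2\tau_{11},\qquad\mu_2=1+\tfrac{1+b}2\tau_{11}-\tfrac{1-b}2\tau_{22}.$$
Consider the modified enstrophy
$$Z=\frac12\|\nabla u\|^2+\int\tau_{12}\Big(\frac\beta\nu-\frac\zeta\kappa\Big)+\frac1{2\nu^2}\|\tau_{12}\|^2.$$
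The preceding equations give
\begin{align*}
Z'={}&-\int F_1(\pa_2V+\pa_1\alpha)+\int F_2\pa_2\alpha-\int(F_2-\pa_1\tau_{12})\pa_1\zeta\\
&+\int\pa_1\tau_{12}\Big[\frac{F_2}\kappa-\frac\kappa\nu\pa_1V+\Big(\frac1\nu-\frac1\kappa\Big)\pa_2\pi\Big]+\int R\Big(\frac V\nu-\frac\zeta\kappa\Big).
\end{align*}
Two integrations by parts and \eqref{ids} show that
\begin{align*}
-\int(F_2-\pa_1\tau_{12})\pa_1\zeta&=\nu\int\pa_1\alpha\,\pa_2\zeta=-\nu\|\pa_1\alpha\|^2,\\
-\nu\int\pa_2V\pa_1\alpha&=-\nu\|\pa_2\alpha\|^2-\int\pa_1\tau_{12}\,\pa_2\alpha.
\end{align*}
Thus neither $\pa_2\tau$ nor $\pa_1\zeta$ survives, and
\begin{equation}\label{d2}
\aligned
&Z'+\nu\big(\|\pa_2V\|^2+\|\nabla\alpha\|^2\big)\\
&\qquad\le C\|\pa_1\tau\|Y^{\frac12}+C\mathcal E+\int R\Big(\frac V\nu-\frac\zeta\kappa\Big).
\endaligned
\end{equation}

In the last integral the quadratic terms are at most $CX$. The cubic terms containing $\beta$ are at most $Cn(\|\tau V\|+\|\tau\zeta\|)\le C\mathcal E$. Next,
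$$\Big|\int\zeta\,\tau_{ij}V\Big|=\Big|\int u_2\,\pa_1(\tau_{ij}V)\Big|\le C\big(\|u\tau\|+\|uV\|\big)Y^{\frac12}\le C\mathcal E.$$
Only $-\kappa^{-1}\int\mu_2\zeta^2$ remains. It is nonpositive if $|b|=1$, since $\mu_2=\sigma_{11}$ for $b=1$ and $\mu_2=\sigma_{22}$ for $b=-1$. If $|b|<1$, Lemma \ref{LJS} and \eqref{an1} bound it by
$$CX+C\|\zeta\|\|\tau\zeta\|\le CX+C\|\pa_1\tau\|^{\frac12}X^{\frac34}Y^{\frac14}.$$

For a large constant $\lambda$, the function $\widetilde X=1+Z+\lambda\|\tau\|^2$ is comparable to $X$. Adding $\lambda$ times \eqref{d1} to \eqref{d2} and using Young's inequality, we arrive at
$$\widetilde X'+cY\le C\big(1+n^2+\mathbf 1_{\{|b|<1\}}\|\pa_1\tau\|^2\big)\widetilde X.$$
The coefficient is integrable by \eqref{energy} and Lemma \ref{LJS}. Gronwall's inequality and \eqref{ids} give the result.
\end{proof}

Let
$$U=1+\|\alpha\|_{H^1}+\|V\|_{H^1}\in L^2(0,T).$$
We apply \eqref{an3} to $u_1$ with $i=1$ and to $u_2$ with $i=2$, and interpolate with the $H^1$ bound. This gives
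\begin{equation}\label{uhalf}
\|\Delta_ju\|_r\le C2^{-\frac j2}U^{\frac12},\qquad2\le r\le\infty.
\end{equation}
We do not yet control $\|\zeta\|_\infty$, so the last step of Section \ref{S3} is not available. Instead we show that $\|\tau\|_q$ grows at most linearly in $q$, which is enough for Lemma \ref{Lgron}.

\begin{lemma}\label{Llin}
We have $\int_0^T\|\alpha\|_\infty dt\le C$ and
\begin{equation}\label{lin}
\sup_{t<T}\|\tau\|_q\le Cq,\qquad4\le q<\infty.
\end{equation}
\end{lemma}
\begin{proof}
Choose $J$ with $q\le2^J<2q$, and write $u^\flat=S_Ju$ and $u^\sharp=u-u^\flat$. By \eqref{uhalf},
\begin{equation}\label{flat}
q\|u^\sharp\|_r^2\le CU,\qquad\|\nabla u^\flat\|_r^2\le CqU,\qquad2\le r\le\infty.
\end{equation}
Testing the stress equation with $|\tau|^{q-2}\tau$ gives
$$\frac1q\frac d{dt}\|\tau\|_q^q+\kappa\mathcal D\le2\int(\tr\sigma-1)|\tau|^{q-2}Du:\tau,$$
where
$$\mathcal D=\int|\tau|^{q-2}\big(|\pa_1\tau|^2+(q-2)|\pa_1|\tau||^2\big).$$
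With $G=V+\pa_1u_2^\flat$, we decompose
\begin{align*}
Du:\tau={}&\big[\pa_1u_1^\sharp(\tau_{11}-\tau_{22})+\pa_1u_2^\sharp\,\tau_{12}\big]\\
&+S_J\alpha\,(\tau_{11}-\tau_{22})+\tau_{12}(G-\nu^{-1}\tau_{12}).
\end{align*}
After an integration by parts in $x_1$, the bracket contributes at most
\begin{align*}
&C\int|u^\sharp|(1+|\tau|)|\tau|^{q-2}\big(|\pa_1\tau|+q|\pa_1|\tau||\big)\\
&\qquad\le\kappa\mathcal D+Cq\|u^\sharp\|_\infty^2\|\tau\|_q^q+Cq\|u^\sharp\|_q^2\|\tau\|_q^{q-2}.
\end{align*}
The second term contributes at most
$$C\|S_J\alpha\|_\infty\|\tau\|_q^q+C\|S_J\alpha\|_q\|\tau\|_q^{q-1}.$$
For the third, $\tr\sigma\ge0$ and $\tau_{12}(G-\nu^{-1}\tau_{12})\le\nu G^2/4$ imply
$$(\tr\sigma-1)\tau_{12}(G-\nu^{-1}\tau_{12})\le C(1+|\tau|)G^2+C|\tau|^2.$$
Moreover, $\|G\|_q^2+\|G\|_{2q}^2\le CqU^2$ by \eqref{sob} and \eqref{flat}. Hence $y=\max\{1,\|\tau\|_q\}$ satisfies
\begin{equation}\label{yq}
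y'\le C\big(U+\|S_J\alpha\|_\infty\big)y+CqU^2,\qquad y(0)\le C.
\end{equation}
As a first consequence, \eqref{flat} and \eqref{yq} show that $\tau\in L^\infty(0,T;L^q)$ for each finite $q\geq2$. So Lemma \ref{Lhor} applies.

We next estimate $\alpha$. Since $(\mathbb Pf)_1=-\pa_2\Delta^{-1}(\pa_1f_2-\pa_2f_1)$, we have
$$(\pa_t-\nu\pa_2^2)\alpha=\pa_2\mathcal R\,\pa_1(\tau-u\otimes u),$$
where $\mathcal R$ is a combination of double Riesz transforms. Let $j\ge0$. Lemma \ref{Lhor} with exponent $24$ gives $\|\Delta_j\pa_1\tau\|_\infty\le C2^{3j/4}$, and \eqref{uhalf} gives $\|\Delta_j\pa_1(u\otimes u)\|_\infty\le C2^{j/2}U$. We also have
$$\|e^{\nu\delta\pa_2^2}\Delta_jf\|_\infty\le C2^{\frac j2}\delta^{-\frac14}\|\Delta_jf\|,\qquad\|\pa_2e^{\nu t\pa_2^2}f\|_\infty\le Ct^{-\frac12}\|f\|_\infty.$$
Apply Duhamel's formula from the time $\max\{0,t-\delta\}$ and integrate in $t$. Since $\|\Delta_j\alpha\|\le C2^{-j}U$, the result is
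$$\int_0^T\|\Delta_j\alpha\|_\infty dt\le C2^{-j}+C2^{-\frac j2}\delta^{-\frac14}+C2^{\frac{3j}4}\delta^{\frac12}.$$
For $\delta=2^{-7j/4}$ this is at most $C2^{-j/16}$. Summing over $j$ gives $\alpha\in L^1(0,T;L^\infty)$.

Finally we return to \eqref{yq} with $\|S_J\alpha\|_\infty\le C\|\alpha\|_\infty$. Gronwall's inequality now gives \eqref{lin}.
\end{proof}

This allows us to control the vertical derivative of the stress.

\begin{lemma}\label{LH1}
We have $\tau\in L^\infty(0,T;H^1)$ and $\pa_1\tau\in L^2(0,T;H^1)$.
\end{lemma}
\begin{proof}
Let $X=1+\|\nabla\tau\|^2$, $Y=\|\pa_1\nabla\tau\|^2$ and $\ell=\ln(e+X+Y)$. For $J\ge4$, Bernstein's inequality, \eqref{lin} with $q=J$, and \eqref{an3} give
$$\|\tau\|_\infty\le CJ+C2^{-\frac J2}(X+Y)^{\frac12}.$$
Choosing $2^J$ comparable to $X+Y$, we obtain $\|\tau\|_\infty\le C\ell$.

The differentiated stress equation yields $X'+2\kappa Y\le I_1+I_2$, where
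$$I_1=\int\nabla u\star\nabla\tau\star\nabla\tau,\qquad I_2=\int\nabla^2u\star\tau\star\nabla\tau+\int\nabla^2u\star\nabla\tau.$$
Each entry of $\nabla u$ is either a horizontal derivative of $u$, which we integrate by parts, or $V-\nu^{-1}\tau_{12}$. Using \eqref{an1} for $V\nabla\tau$, we find
$$|I_1|\le C\|u\|_\infty(XY)^{\frac12}+CUX^{\frac34}Y^{\frac14}+C\ell X.$$
By \eqref{ids}, all entries of $\nabla^2u$ except $\pa_1\zeta$ have $L^2$ norm at most $C(U+X^{1/2})$. In the terms containing $\pa_1\zeta$ we integrate by parts in $x_1$. Up to terms of the form $I_1$, this gives
$$|I_2|\le C\ell\big(U+X^{\frac12}\big)X^{\frac12}+C\ell\|\zeta\|Y^{\frac12}.$$
Now $\|u\|_\infty^2\le CU$, $\|\zeta\|\le C$, and $\ell^2\le\varepsilon(X+Y)+C_\varepsilon$. Therefore
$$X'+\kappa Y\le C\big(U^2+\ln(e+X+Y)\big)X,$$
and Lemma \ref{Lgron} applies with $k$ constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
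By Lemmas \ref{Lcrit2} and \ref{LH1} and \eqref{an3},
$$U_1=1+\|\pa_2\nabla u\|+\|\tau\|_\infty\in L^2(0,T).$$
We estimate
$$X=1+2\|\nabla^2u\|^2+\|\nabla^2\tau\|^2,\qquad Y=\|\pa_2\nabla^2u\|^2+\|\pa_1\nabla^2\tau\|^2.$$
The linear coupling terms cancel. In terms of the vorticity $\omega=\zeta-\beta$, for which $\|\nabla\omega\|=\|\nabla^2u\|$, the contribution of $u\cdot\nabla u$ is a multiple of
$$\int\alpha\big((\pa_1\omega)^2-(\pa_2\omega)^2\big)+\int(\beta+\zeta)\pa_1\omega\,\pa_2\omega.$$
By \eqref{an1}, its modulus is at most $C\|\alpha\|_\infty X+CU_1X^{1/2}Y^{1/4}$. The same inequality and the $H^1$ bounds on $u$ and $\tau$ give
\begin{align*}
\int|\nabla u||\nabla^2\tau|^2&\le CU_1^{\frac12}X^{\frac34}Y^{\frac14},\\
\int|\nabla\tau||\nabla^2u||\nabla^2\tau|&\le C(XY)^{\frac12}.
\end{align*}
The remaining terms are $\int\nabla^3u\star\tau\star\nabla^2\tau$. Either the derivative of $u$ contains $\pa_2$, or we integrate by parts in $x_1$ and use the last estimate. In both cases they are at most $CU_1(XY)^{1/2}$. Altogether,
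$$X'+cY\le C\big(\|\alpha\|_\infty+U_1^2\big)X.$$
By Lemma \ref{Llin} and Gronwall's inequality, $u,\tau\in L^\infty(0,T;H^2)$ and $\pa_2u,\pa_1\tau\in L^2(0,T;H^2)$. Then \eqref{an3} shows that $\nabla u,\nabla\tau\in L^4(0,T;L^\infty)$. This contradicts Lemma \ref{Lloc}, so the solution is global.
\end{proof}

\vskip .3in
\end{document}
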